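\documentclass{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\diag}[1]{\mathrm{diag}\,(#1)}
\newcommand{\Com}{\mathrm{Com}\,}

\begin{document}

\title{Every bounded operator is a linear combination of $4$ idempotents, and $3$ do not suffice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a bounded operator on a separable Hilbert space is a linear combination of $3$ idempotents whenever it is not of the form scalar plus compact. For the remaining operators there is an obstruction coming from singular traces. In particular, $\diag{1,1/2,1/3,\dots}$ is not such a combination, so the least number of idempotents that serves for all operators is exactly $4$. For a normal compact operator with doubling singular values we give a necessary and sufficient condition in terms of partial sums of its eigenvalues.
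\end{abstract}

\section{Introduction}

Let $H$ be a separable infinite-dimensional complex Hilbert space. An \emph{idempotent} is a bounded operator $E$ with $E^2=E$; it need not be self-adjoint. J.~Stampfli \cite{St} showed that every bounded operator on $H$ is a sum of $8$ idempotents, and C.~Pearcy and D.~Topping \cite{PT} lowered this number to $5$. If scalar coefficients are allowed, standard commutator arguments give $4$ terms, while $2$ terms are easily seen to be too few. See \cite{Wu} for a survey of such problems. The question is thus whether $3$ idempotents are always enough.

In the purely algebraic setting they are. V.~Rabanovich \cite{Ra04} proved this for matrices in characteristic zero. C.~de Seguins Pazzis proved it for matrices over any field \cite{Pa10}, and then for all endomorphisms of an infinite-dimensional vector space \cite{Pa17}. For bounded operators, the closest result we know is in \cite{Ra05}: three idempotents suffice for an operator that is similar to a diagonal one and is not of the form $\lambda I+K$ with $K$ compact. To our knowledge the general case has remained undecided.

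We answer the question here. In Theorem \ref{main} we remove the diagonalizability assumption: every operator that is not of the form $\lambda I+K$ is a linear combination of $3$ idempotents. In Section \ref{counter} we show that the excluded class contains true exceptions. If $\lambda I+K$ is such a combination and the singular values of $K$ are $O(1/n)$, then the partial sums of the eigenvalues of $K$ are bounded. Hence $\diag{1,1/2,1/3,\dots}$ needs $4$ idempotents, and the algebraic theorem fails for bounded operators.

The obstruction is proved for every doubling rate of decay (Theorem \ref{nec}). For normal $K$ with doubling singular values it is the only one (Theorem \ref{normal}). For example, $\diag{1,2^{-s},3^{-s},\dots}$ with $\mathrm{Re}\,s>0$ is a linear combination of $3$ idempotents if and only if $s\ne1$. We also deduce that the matrix theorem of \cite{Ra04} admits no norm bounds independent of the dimension.

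The method comes from Rabanovich's theorem \cite{Ra16} that a self-adjoint operator is a real linear combination of $4$ orthoprojections. There a commutator equation splits the operator into two parts, $\diag{X^*X,\lambda I-XX^*}$ and $\diag{T,-T}$, each with a symmetric spectrum. We use this idea in both directions. To construct decompositions, we solve an equation of commutator type that makes two diagonal blocks opposite to each other up to similarity. To exclude them, we show that any decomposition of $\lambda I+K$ splits $K$ into two parts with symmetric spectra, both in the ideal generated by $K$. A theorem of N.~Kalton \cite{Ka} then applies.

Throughout, $X\approx Y$ means that $X$ and $Y$ are similar. We write $m_X(z)$ for the dimension of $\bigcup_k\ker(X-zI)^k$. For compact $X$, its singular values are $s_n(X)$. Its nonzero eigenvalues $\lambda_n(X)$ are listed by non-increasing modulus, with algebraic multiplicity, and followed by zeros if the list is finite. We put
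\[
\Lambda_n(X)=\lambda_1(X)+\dots+\lambda_n(X).
\]

\section{Preliminaries}

We begin with the well-known symmetry of a combination of two idempotents. Its version for orthoprojections is the basic tool of \cite{Ra16}.

\begin{proposition}\label{sym}
Let $Y=aP+bQ$, where $P$ and $Q$ are idempotents. Then $m_Y(z)=m_Y(a+b-z)$ for every $z\notin\{0,a,b,a+b\}$.
\end{proposition}

{\bf Proof}. Put $A=a(P-I/2)$, $B=b(Q-I/2)$ and $W=AB-BA$. Since $A^2$ and $B^2$ are scalar, $W$ anticommutes with $A$ and $B$. Hence $WY=((a+b)I-Y)W$. Also
\[
W^2=(AB+BA)^2-\tfrac14a^2b^2I=Y(Y-aI)(Y-bI)(Y-(a+b)I).
\]
So $W$ maps $\ker(Y-zI)^k$ injectively into $\ker(Y-(a+b-z)I)^k$. The roles of $z$ and $a+b-z$ can be exchanged. \qed

\medskip
All our decompositions come from the next statement.

\begin{proposition}\label{block}
Let $\mu,\sigma\in\mathbb C$. Suppose that $T-\mu I$ is similar to a $2\times2$ block matrix whose diagonal blocks are similar to
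\[
X\oplus0\quad\text{and}\quad(-X)\oplus\sigma I
\]
for some operator $X$. The summands $0$ and $\sigma I$ may be absent. Then $T$ is a linear combination of $3$ idempotents.
\end{proposition}

{\bf Proof}. We may assume that the diagonal blocks of $T-\mu I$ are equal to the given operators. Put $c=\sigma$ if $\sigma\ne0$, and $c=1$ otherwise. On the two summands carrying $X$ and $-X$ let
\[
R=\begin{pmatrix}I+X/c&-X/c\\ I+X/c&-X/c\end{pmatrix}.
\]
Let $R$ act as $I$ on the summand carrying $0$, and as $(\sigma/c)I$ on the summand carrying $\sigma I$. Then $R^2=R$, and $T-cR$ has scalar diagonal blocks $uI$ and $vI$, with $u=\mu-c$ and $v=\mu$.

The matrices
\[
P_1=\begin{pmatrix}I&*\\0&0\end{pmatrix},\quad
P_2=\begin{pmatrix}0&*\\0&I\end{pmatrix},\quad
Q_1=\begin{pmatrix}I&0\\ *&0\end{pmatrix},\quad
Q_2=\begin{pmatrix}0&0\\ *&I\end{pmatrix}
\]
are idempotents for any choice of the starred entries. If $uv\ne0$, then $T-cR$ has the form $uP_1+vQ_2$. If $v=0$, it has the form $aP_1+bQ_1$ with $a+b=u$ and $ab\ne0$. If $u=0$, use $P_2$ and $Q_2$ in the same way. \qed

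\medskip
To change diagonal blocks we use the identity
\begin{equation}\label{conj}
\begin{pmatrix}I&-F\\0&I\end{pmatrix}
\begin{pmatrix}A&B\\C&S\end{pmatrix}
\begin{pmatrix}I&F\\0&I\end{pmatrix}
=\begin{pmatrix}A-FC&B+AF-FS-FCF\\C&S+CF\end{pmatrix}.
\end{equation}
It is useful when $C$ is left invertible, a device familiar from the theory of commutators \cite{BP,AS}. The following variant of a lemma of A.~Brown and C.~Pearcy \cite{BP} supplies such corners.

\begin{proposition}\label{chain}
Let $d\ge2$, and suppose that $p(T)$ is not compact for any nonzero polynomial $p$ of degree less than $d$. Then there are $\delta>0$ and a weakly null sequence $(e_n)$ such that
\begin{align}
(T^ie_n,T^je_m)&=0&&(n\ne m,\ 0\le i,j\le d),\label{orth}\\
\Big\|\sum_{j<d}\xi_jT^je_n\Big\|^2&\ge\delta\sum_{j<d}|\xi_j|^2&&(n\ge1,\ \xi_j\in\mathbb C).\label{below}
\end{align}
\end{proposition}

{\bf Proof}. On the space of polynomials of degree less than $d$, consider all forms $q(p)=\lim_n\|p(T)f_n\|^2$, where $(f_n)$ is weakly null and the limits exist. For each $p\ne0$ one of these forms satisfies $q(p)>0$, because $p(T)$ is not compact. If $(f_n)$ and $(f'_n)$ give $q$ and $q'$, then $(f_n+f'_{k(n)})$ gives $q+q'$ when $k(n)$ grows fast enough. Therefore a form whose null space has the least dimension is positive definite. Let $(f_n)$ give this form.

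Suppose $e_1,\dots,e_{n-1}$ are chosen. Let $e_n$ be the projection of $f_{k(n)}$ onto the orthogonal complement of the finitely many vectors $T^{*i}T^je_m$, where $m<n$ and $0\le i,j\le d$. Take $k(n)\ge n$ so large that $\|e_n-f_{k(n)}\|<1/n$. Then (\ref{orth}) holds, and $(e_n)$ is weakly null and gives the same form. So (\ref{below}) holds after finitely many terms are dropped. \qed

\medskip
For a two-sided ideal $J$, let $\Com J$ be the linear span of the commutators $XY-YX$ with $X\in J$ and $Y$ bounded. The following result is Kalton's theorem \cite{Ka}. For normal operators it is due to K.~Dykema, T.~Figiel, G.~Weiss and M.~Wodzicki \cite{DFWW}.

\begin{thm}\label{kalton}
Let $J$ be a quasi-Banach ideal of compact operators and let $X\in J$. Then $X\in\Com J$ if and only if $\diag{\Lambda_n(X)/n}_{n\ge1}\in J$.
\end{thm}

We call a positive non-increasing null sequence $\omega=(\omega_n)$ \emph{doubling} if $\omega_n\le C_0\omega_{2n}$ for some $C_0$ and all $n$. In this case
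\[
J_\omega=\{X:\ s_n(X)=O(\omega_n)\}
\]
is a quasi-Banach ideal, with quasi-norm $\sup_ns_n(X)/\omega_n$.

\begin{cor}\label{com}
Let $\omega$ be doubling and $X\in J_\omega$. Then $\lambda_n(X)=O(\omega_n)$. Moreover, $X\in\Com J_\omega$ if and only if $\Lambda_n(X)=O(n\omega_n)$. This condition does not depend on the order of eigenvalues of equal modulus.
\end{cor}

{\bf Proof}. We have $\omega_i\le C_0(n/i)^q\omega_n$ for $i\le n$, where $q=\log_2C_0$. Weyl's inequality $|\lambda_n|^n\le s_1\cdots s_n$ and the bound $n^n/n!\le e^n$ give $\lambda_n=O(\omega_n)$. Reordering eigenvalues of equal modulus changes $\Lambda_n$ by at most $2n|\lambda_n|$.

If $\Lambda_n=O(n\omega_n)$, then $X\in\Com J_\omega$ by Theorem \ref{kalton}. Conversely, let $X\in\Com J_\omega$. The decreasing rearrangement of $(|\Lambda_n|/n)$ is then $O(\omega_n)$. So for each $n$ there is $m\in[n,2n]$ with $|\Lambda_m|/m\le C\omega_n$, where $C$ does not depend on $n$. It remains to note that $|\Lambda_m-\Lambda_n|\le n|\lambda_n|$. \qed

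\section{Main theorem}

\begin{thm}\label{main}
If $T$ is a bounded operator on $H$ that is not of the form $\lambda I+K$ with $K$ compact, then $T$ is a linear combination of $3$ idempotents.
\end{thm}

{\bf Proof}. We find $\mu$ and an operator $w$ such that $T-\mu I$ is similar to a block matrix with diagonal blocks $-w$ and $S_w$, where $S_w\approx w$. Proposition \ref{block} then gives the result.

Let $N=\ell^2$. For a sequence $(e_n)$ as in Proposition \ref{chain}, the map
\[
(\xi_0,\dots,\xi_{d-1})\mapsto\sum_n\sum_{j<d}\xi_j(n)T^je_n
\]
is an isomorphism of $N^d$ onto a closed subspace of $H$. Let $G$ be the orthogonal complement of this subspace. We always discard infinitely many of the $e_n$, so that $\dim G=\infty$. Thus $T$ is similar to an operator on $N^d\oplus G$ that maps each of the first $d-1$ copies of $N$ identically onto the next copy.

\medskip
\emph{Case 1)} $p(T)$ is not compact for any polynomial $p$ of degree $2$. Take $\mu=0$ and $d=3$. Put $L'=N\oplus G$ and $L=N\oplus L'$. Let $\iota:N\to L$ and $\iota':N\to L'$ be the inclusions of the first summands. Then
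\[
T\approx\begin{pmatrix}0&B\\ \iota&S\end{pmatrix}\ \text{on }N\oplus L,
\qquad
S=\begin{pmatrix}0&B'\\ \iota'&S'\end{pmatrix}\ \text{on }N\oplus L'.
\]
Let $w$ be any operator on $N$. Apply (\ref{conj}) with $F=(w,F'):N\oplus L'\to N$. The new diagonal blocks are $-w$ and
\[
S_w=\begin{pmatrix}w&B'+F'\\ \iota'&S'\end{pmatrix}.
\]
Now apply (\ref{conj}) to $S_w$, with the row $(w/2,0):N\oplus G\to N$ in place of $F$. The upper right entry of the result is $F'$ plus an operator independent of $F'$. We choose $F'$ so that this entry vanishes. Then
\[
S_w\approx\diag{w/2,w/2,0}+Z,\qquad Z=\begin{pmatrix}0&0\\ \iota'&S'\end{pmatrix},
\]
and $Z$ does not depend on $w$. Fix a unitary $U:L\to N$. The map
\[
w\mapsto U\big(\diag{w/2,w/2,0}+Z\big)U^*
\]
is a strict contraction in the operator norm. (A similar geometric series is used for sums of commutators in \cite{Po}.) Its fixed point satisfies $S_w\approx w$.

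\medskip
\emph{Case 2)} $(T-\mu I)^2-\theta I$ is compact for some $\mu,\theta\in\mathbb C$. Replace $T$ by $T-\mu I$. By the hypothesis of the theorem, Proposition \ref{chain} applies with $d=2$. The vectors $u_n=(T^2-\theta I)e_n$ tend to $0$ in norm. Passing to a subsequence, we assume that $\sum\|u_n\|<\infty$. By (\ref{orth}) and (\ref{below}),
\[
u_n=\alpha_ne_n+\beta_nTe_n+g_n,\qquad g_n\in G,\qquad\sum_n(|\beta_n|+\|g_n\|)<\infty.
\]
Put $L=N\oplus G$, and let $\iota:N\to L$ be the inclusion. Then
\[
T\approx\begin{pmatrix}0&B\\ \iota&S\end{pmatrix},\qquad
S=\begin{pmatrix}S_{11}&S_{12}\\S_{21}&S_{22}\end{pmatrix},
\]
where $S_{11}=\diag{\beta_1,\beta_2,\dots}$ and $S_{21}$ sends the $n$-th basis vector of $N$ to $g_n$. Apply (\ref{conj}) with $F=(w,-S_{12})$. The new diagonal blocks are $-w$ and
\[
S_w=\diag{w,0}+Z,\qquad Z=\begin{pmatrix}S_{11}&0\\S_{21}&S_{22}\end{pmatrix}.
\]

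Split the standard basis of $N$ into infinitely many infinite sets, and let $N_1,N_2,\dots$ be their closed spans. Put $N_0=G$, so that $L=\bigoplus_{k\ge0}N_k$. Let $V$ be an isometry of $L$ that maps each $N_k$ onto $N_{k+1}$. Its range is $N$.

Denote by $Z_{jk}$ the block of $Z$ from $N_k$ to $N_j$, regarded as an operator on $L$. Only the blocks $Z_{kk}$ and $Z_{0k}$ can be nonzero, and $\sum_{j,k}\|Z_{jk}\|<\infty$ by the summability above. For fixed $j$ and $k$, the operators $V^iZ_{jk}V^{*i}$, $i\ge0$, have mutually orthogonal initial spaces and mutually orthogonal ranges. Their strong sum therefore has norm $\|Z_{jk}\|$. Hence
\[
W=\sum_{j,k}\sum_{i\ge0}V^iZ_{jk}V^{*i}
\]
is bounded, and $W=VWV^*+Z$. Let $w$ be the restriction of $VWV^*$ to $N$. Then $S_w=W$, and $V$ is a unitary equivalence between $W$ and $w$. \qed

\begin{cor}\label{four}
Every bounded operator on $H$ is a linear combination of $4$ idempotents. Every element of the Calkin algebra is a linear combination of $3$ idempotents.
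\end{cor}

{\bf Proof}. Let $E$ be an idempotent with infinite-dimensional range and kernel. If $T=\lambda I+K$ with $K$ compact, then Theorem \ref{main} applies to $T-E$. In the Calkin algebra such a $T$ becomes a multiple of the unit. All other operators are covered by Theorem \ref{main} directly. \qed

\begin{rem}
The number $3$ in Theorem \ref{main} cannot be lowered. Take a diagonal operator with eigenvalues $1,2,4,8,16,32$, each of infinite multiplicity. If it were $aP+bQ$, then by Proposition \ref{sym} at least three of these numbers would form a set invariant under $z\mapsto a+b-z$. This is impossible, since $2^i+2^j$ determines $\{i,j\}$.
\end{rem}

\section{Counterexamples}\label{counter}

We now consider $\lambda I+K$ with $K$ compact. For orthoprojections, every positive $K$ of infinite rank makes $I+K$ a counterexample to decomposition with three terms \cite{Ra16}. For idempotents the answer depends on the rate of decay.

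\begin{thm}\label{nec}
Let $\omega$ be doubling, $K\in J_\omega$ and $\lambda\in\mathbb C$. If $\lambda I+K$ is a linear combination of $3$ idempotents, then $K$ is the sum of an element of $\Com J_\omega$ and a finite rank operator. Consequently there is $\sigma\in\mathbb C$ such that
\begin{equation}\label{crit}
\Lambda_n(K)-\sigma=O(n\omega_n).
\end{equation}
\end{thm}

{\bf Proof}. Write $J=J_\omega$. Call a compact operator $X$ \emph{balanced} if $m_X(z)=m_X(-z)$ for all sufficiently small $z\ne0$. We divide the proof into four parts.

\medskip
1. \emph{A balanced $X\in J$ belongs to $\Com J$ modulo finite rank operators.} Let $\varepsilon>0$ be small. Let $F$ be the Riesz idempotent of $X$ for the eigenvalues of modulus at least $\varepsilon$; it has finite rank. The eigenvalues of $X'=X(I-F)$ can be listed as $z_1,-z_1,z_2,-z_2,\dots$. So $|\Lambda_n(X')|\le|\lambda_n(X')|$, and $X'\in\Com J$ by Corollary \ref{com}.

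\medskip
2. \emph{Splitting of $K$.} Let $\lambda I+K=aP+bQ+cR$. We may assume $c\ne0$, since a zero term can be written with $c=1$ and $R=0$. Put
\[
Y=aP+bQ=\lambda I-cR+K,\qquad p(z)=(z-\lambda)(z-\lambda+c).
\]
Since $p(\lambda I-cR)=0$, we have $p(Y)\in J$. In particular, the spectrum of $Y$ is countable and can accumulate only at the points of $\Sigma=\{\lambda,\lambda-c\}$.

Choose an open disc $\Omega$ centered at $\lambda-c$ whose closure omits $\lambda$ and whose boundary misses the spectrum of $Y$. Let $f$ be the indicator function of $\Omega$, and let $E=f(Y)$ be the corresponding Riesz idempotent. The function $h(z)=z-\lambda+cf(z)$ vanishes on $\Sigma$. Hence $h/p$ is holomorphic near the spectrum of $Y$, and
\[
K_1:=Y-\lambda I+cE=p(Y)\,(h/p)(Y)\in J.
\]
Thus
\[
K=K_1+K_2,\qquad K_2=cR-cE\in J.
\]

\medskip
3. \emph{Both $K_1$ and $K_2$ are balanced.} For $K_2$ this is Proposition \ref{sym} with the coefficients $c$ and $-c$.

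The operator $K_1$ equals $Y-\lambda I$ on the kernel of $E$, and $Y-(\lambda-c)I$ on the range of $E$. So for all small $z\ne0$,
\[
m_{K_1}(z)=\sum_{\zeta\in\Sigma}m_Y(\zeta+z).
\]
Put $s=a+b$. By Proposition \ref{sym}, $m_Y(\zeta+z)=m_Y(s-\zeta-z)$ for $\zeta\in\Sigma$ and all small $z\ne0$. If $s-\zeta\notin\Sigma$, then the spectrum of $Y$ does not accumulate at $s-\zeta$, so this multiplicity is zero for all small $z\ne0$. We may therefore sum only over $\Sigma'=\{\zeta\in\Sigma:s-\zeta\in\Sigma\}$. This set is invariant under $\zeta\mapsto s-\zeta$, whence
\[
m_{K_1}(z)=\sum_{\zeta\in\Sigma'}m_Y(s-\zeta-z)=\sum_{\zeta\in\Sigma'}m_Y(\zeta-z)=m_{K_1}(-z).
\]

\medskip
4. By parts 1--3, $K=C+F_0$ with $C\in\Com J$ and $F_0$ of finite rank. Put $\sigma=\tr F_0$. If $\sigma=0$, then $F_0\in\Com J$ by Corollary \ref{com}. So $K\in\Com J$, and (\ref{crit}) follows from the same corollary. If $\sigma\ne0$, the same reasoning on $H\oplus\mathbb C$ gives $K\oplus(-\sigma)\in\Com J$. Since $\Lambda_{n+1}(K\oplus(-\sigma))=\Lambda_n(K)-\sigma$ for large $n$, we again obtain (\ref{crit}). \qed

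\begin{cor}\label{harm}
For no $\lambda\in\mathbb C$ is $\lambda I+\diag{1,1/2,1/3,\dots}$ a linear combination of $3$ idempotents. Hence $4$ is the least number $k$ such that every bounded operator on $H$ is a linear combination of $k$ idempotents.
\end{cor}

{\bf Proof}. For $\omega_n=1/n$, condition (\ref{crit}) says that the sums $\Lambda_n(K)$ are bounded. Here they are the partial sums of the harmonic series. The upper bound is Corollary \ref{four}. \qed

\medskip
Next we show that (\ref{crit}) is the exact condition for normal operators. The proof combines dyadic averaging of eigenvalues, of the kind used in \cite{DFWW}, with a bounded version of P.~Fillmore's theorem on prescribed diagonals \cite{Fi}. We also need the Steinitz lemma \cite{GS}: finitely many complex numbers of modulus at most $M$ and with sum zero can be ordered so that all their partial sums have modulus at most $2M$.

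\begin{thm}\label{normal}
Let $K$ be a normal compact operator of infinite rank, and suppose that $\omega_n=s_n(K)$ is doubling. Let $\lambda\in\mathbb C$. Then $\lambda I+K$ is a linear combination of $3$ idempotents if and only if (\ref{crit}) holds for some $\sigma\in\mathbb C$.
\end{thm}

{\bf Proof}. Necessity is Theorem \ref{nec}. Assume (\ref{crit}) and put $\kappa_n=\lambda_n(K)$, so that $|\kappa_n|=\omega_n$. All constants below are independent of $m$ and $r$.

\medskip
1. \emph{Groups of five eigenvalues.} We partition $\mathbb N$ successively into sets $G_m=\{n_1<\dots<n_5\}$, $m=1,2,\dots$. Here $n_1$ is the least unused index, and $n_{j+1}$ is the least unused index with $\omega_{n_{j+1}}\le\omega_{n_j}/2$. Then $G_1\cup\dots\cup G_m$ contains $1,\dots,m$, and $m\le n_1\le5m$.

Let $k$ be the least of all indices, used or not, with $\omega_k\le\omega_{n_j}/2$. Then $k>m$. Fewer than $5m$ indices have been used, so $n_{j+1}\le k+5m\le16(k-1)$. Therefore
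\[
\omega_{n_{j+1}}\ge C_0^{-4}\omega_{k-1}>C_0^{-4}\omega_{n_j}/2.
\]
It follows that the five numbers $\kappa_n$, $n\in G_m$, have modulus at most $\omega_m$, and that their mutual distances are at least $c_0\omega_m$ for some constant $c_0>0$.

Put $t_m=\sum_{n\in G_m}\kappa_n$. The sum $t_1+\dots+t_m$ differs from $\Lambda_m(K)$ by $4m$ terms of modulus at most $\omega_m$. Hence
\begin{equation}\label{partial}
t_1+\dots+t_m-\sigma=O(m\omega_m).
\end{equation}

\medskip
2. \emph{Choice of the diagonal entries.} For $r\ge0$ put
\[
I_r=\{2^r,\dots,2^{r+1}-1\},\qquad\rho_r=\omega_{2^r},\qquad
g_r=2^{-r}\Big(\sum_{m<2^r}t_m-\sigma\Big).
\]
Then $g_0=-\sigma$, and $g_r=O(\rho_r)$ by (\ref{partial}). For $m\in I_r$, the numbers $\omega_m$ and $\rho_r$ are comparable.

The numbers $u_m=t_m-2g_{r+1}+g_r$, $m\in I_r$, are $O(\rho_r)$ and have sum zero. Enumerate $I_r$ as $m_1,\dots,m_{2^r}$ according to the Steinitz lemma, and set
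\[
h_{m_i}=M\rho_r+u_{m_1}+\dots+u_{m_i},\qquad h'_m=h_m-u_m.
\]
We fix the constant $M$ so large that $|h_m-g_{r+1}|\ge\rho_r$ for all $r$ and all $m\in I_r$. The numbers $h_m$, $m\in I_r$, are $O(\rho_r)$, and the numbers $h'_m$, $m\in I_r$, are a cyclic permutation of them. For $m\in I_r$ put
\[
(d_1,\dots,d_5)=(g_{r+1},\,-g_r,\,g_{r+1},\,-h'_m,\,h_m).
\]
Then $d_j=O(\rho_r)$ and $d_1+\dots+d_5=t_m$.

\medskip
3. \emph{A bounded similarity.} Let $D_m=\diag{\kappa_n}_{n\in G_m}$, where $m\in I_r$. Define vectors in $\mathbb C^5$ by
\[
v_1=(1,1,1,1,1)^{\mathsf T},\qquad v_{j+1}=\rho_r^{-1}(D_m-d_jI)v_j\quad(j=1,\dots,4).
\]
The matrix $V_m$ with these columns has uniformly bounded entries. Its determinant is the Vandermonde determinant of the numbers $\kappa_n/\rho_r$, $n\in G_m$, which is bounded away from zero by part 1. So $V_m$ and $V_m^{-1}$ are uniformly bounded. We have
\[
V_m^{-1}D_mV_m=\begin{pmatrix}
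d_1&0&0&0&*\\
\rho_r&d_2&0&0&*\\
0&\rho_r&d_3&0&*\\
0&0&\rho_r&d_4&*\\
0&0&0&\rho_r&d_5
\end{pmatrix},
\]
where the last diagonal entry is determined by the trace and the starred entries are $O(\rho_r)$.

The diagonal block on the coordinates $2,4$ is $\diag{-g_r,-h'_m}$. The diagonal block on the coordinates $1,3,5$ is
\[
\begin{pmatrix}g_{r+1}I_2&z_m\\0&h_m\end{pmatrix},\qquad\|z_m\|=O(\rho_r).
\]
It is brought to the form $\diag{g_{r+1},g_{r+1},h_m}$ by the unipotent matrix with corner $z_m/(h_m-g_{r+1})$. These matrices and their inverses are uniformly bounded.

\medskip
4. Take the direct sum over $m$. Let the first summand of the space consist of all the coordinates $1,3,5$ together with $\ker K$. Let the second consist of all the coordinates $2,4$.

Let $X$ be the diagonal operator whose entries are all the $h_m$, together with $g_r$ repeated $2^r$ times for each $r\ge1$. The first diagonal block is similar to $X\oplus0$. The second is diagonal, with entries $-h'_m$ and with $-g_r$ repeated $2^r$ times for each $r\ge0$. Since $-g_0=\sigma$, it is unitarily equivalent to $(-X)\oplus\sigma$. Proposition \ref{block} with $\mu=\lambda$ completes the proof. \qed

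\begin{cor}\label{examples}
Let $\lambda\in\mathbb C$.

{\rm(i)} Let $K$ be a positive compact operator whose nonzero eigenvalues form a doubling sequence $(\kappa_n)$. Then $\lambda I+K$ is a linear combination of $3$ idempotents if and only if
\[
\sum_{i\le n}\kappa_i=O(n\kappa_n)\quad\text{or}\quad\sum_{i>n}\kappa_i=O(n\kappa_n).
\]

{\rm(ii)} For $\mathrm{Re}\,s>0$, the operator $\lambda I+\diag{1,2^{-s},3^{-s},\dots}$ is a linear combination of $3$ idempotents if and only if $s\ne1$.
\end{cor}

{\bf Proof}. (i) If $\tr K=\infty$, then $\Lambda_n(K)\to\infty$, and (\ref{crit}) is equivalent to the first condition. If $\tr K<\infty$, then $n\kappa_n\to0$. So (\ref{crit}) forces $\sigma=\tr K$ and becomes the second condition. Conversely, each of the two conditions implies (\ref{crit}).

(ii) For $s\ne1$ we have
\[
\sum_{i\le n}i^{-s}=\zeta(s)+\frac{n^{1-s}}{1-s}+O(n^{-\mathrm{Re}\,s}),
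\]
so (\ref{crit}) holds with $\sigma=\zeta(s)$. The case $s=1$ is Corollary \ref{harm}. \qed

\medskip
We finish with finite matrices. Each of them is a linear combination of $3$ idempotents \cite{Ra04}, but not in a uniformly bounded way.

\begin{cor}\label{matrices}
For every $M>0$ and all sufficiently large $n$, the matrix $K_n=\diag{1,1/2,\dots,1/n}$ has no representation $a_1E_1+a_2E_2+a_3E_3$ with idempotent matrices $E_i$ such that $|a_i|\le M$ and $\|E_i\|\le M$ for $i=1,2,3$.
\end{cor}

{\bf Proof}. Suppose such representations exist for infinitely many $n$. Pass to the Hilbert space ultraproduct along these $n$. The $K_n$ give an operator $K$ that is a linear combination of three bounded idempotents. It acts as $\diag{1,1/2,\dots}$ on the closed span $H_0$ of the constant sequences of basis vectors. It vanishes on $H_0^\perp$, because $K_n$ has norm at most $1/k$ on the orthogonal complement of the first $k$ basis vectors.

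The smallest subspace that contains $H_0$ and reduces the three idempotents is separable. Restriction to it contradicts Theorem \ref{nec} with $\omega_n=1/n$. \qed

\medskip
{\bf Concluding remarks.}

1. The first assertion of Theorem \ref{nec} says that every trace on $J_\omega$ that vanishes on finite rank operators must vanish on $K$. Thus no operator with $s_n(K)=O(1/n)$ and a nonzero Dixmier trace is a linear combination of $3$ idempotents, even after a scalar is added. This obstruction has no counterpart in the algebraic setting of \cite{Pa17}.

2. Theorems \ref{main} and \ref{normal} do not classify all linear combinations of $3$ idempotents. If $K$ is not normal, or if its singular values are not doubling, we have proved only the necessary conditions of Theorem \ref{nec} for $\lambda I+K$, one for each doubling majorant of $(s_n(K))$. We do not know the exact criterion in these cases.

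\end{document}
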